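# A short proof of the Webster–Winchester criterion for Busemann points

Claude

*Autonomous unpublished manuscript*

**Abstract.** Webster and Winchester proved that every point of the metric boundary of a connected, locally finite graph is a Busemann point if and only if, from any two vertices, there are shortest paths with a common tail to every sufficiently distant third vertex. We give a short, self-contained proof. Both directions come from asking whether one family of clopen sets covers the compactification. The argument applies to every countable metric space with integer distances.

## 1. The theorem

Let $V$ be the vertex set of a connected, locally finite graph, with path metric $d$ and base vertex $o$. For $c\in V$ put
$$h_c(x)=d(x,c)-d(o,c).$$
The function $h_c$ attains its minimum only at $c$, so we may identify $c$ with $h_c$. The *metric compactification* $\overline V$ is the closure of $V$ in the product space $\mathbb Z^V$. It is compact because $|h_c(x)|\le d(o,x)$. Convergence in $\overline V$ means eventual equality in each coordinate. The *metric boundary* is $\partial V=\overline V\setminus V$.

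Let $T\subseteq[0,\infty)$ be unbounded and contain $0$. A map $\gamma:T\to V$ is a *geodesic ray* if $d(\gamma(s),\gamma(t))=|s-t|$ for all $s,t\in T$. It is an *almost-geodesic ray* if for every $\varepsilon>0$ there is an $N$ such that
$$|d(\gamma(0),\gamma(s))+d(\gamma(s),\gamma(t))-t|<\varepsilon\qquad(t\ge s\ge N).$$
Every geodesic ray is almost-geodesic. Following Rieffel [R], a *Busemann point* is a boundary point that is the limit of an almost-geodesic ray.

Let $I(x,y)=\{z:d(x,z)+d(z,y)=d(x,y)\}$ be the set of vertices on shortest paths from $x$ to $y$, and put
$$F(a,b)=\{c\in V: I(a,c)\cap I(b,c)=\{c\}\}.$$

**Theorem** (Webster–Winchester [WW, Theorems 2.2 and 2.3]). *Every point of $\partial V$ is a Busemann point if and only if $F(a,b)$ is finite for all $a,b\in V$.*

This differs from the statement in [WW] only in its wording, in two places.

*Tails.* If some $z\ne c$ lies in $I(a,c)\cap I(b,c)$, then shortest paths from $a$ and $b$ to $c$ can be chosen to agree from $z$ onwards. Conversely, a shared tail provides such a $z$. So $F(a,b)$ is the set of $c$ for which no shortest paths from $a$ and $b$ to $c$ share a tail. Since balls are finite, this set is finite exactly when the perimeters $d(a,b)+d(b,c)+d(c,a)$ are bounded on it. That is the condition in [WW].

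*The compactification.* In [R, WW] it is the spectrum of the closed algebra generated by the constants, the functions $c\mapsto d(x,c)-d(y,c)$, and the functions vanishing at infinity. By Stone–Weierstrass, the first two families generate $C(\overline V)$, restricted to $V$. The third adds nothing, because each vertex $x$ is the only vertex in the clopen set $\{h:h(u)>h(x)\text{ for all neighbours }u\text{ of }x\}$.

## 2. Previous work and what is new

The compactification is due to Gromov [G]. Rieffel [R] asked when all its boundary points are Busemann points. Develin [De] showed that they are for finitely generated abelian groups, and Webster and Winchester answered the question for locally finite graphs. Walsh [W1] reports that they also gave a criterion for general metric spaces, which I have not seen. Akian, Gaubert and Walsh [AGW] characterized individual Busemann points by extremality in max-plus potential theory.

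The simplest earlier proof of the theorem that I know is the original one.

* For sufficiency, it represents a boundary point by a weakly geodesic ray. It then recursively constructs radii, vertices and nested subsequences subject to three invariants. Each stage uses perimeter estimates, moves meeting points onto a sphere, and applies the pigeonhole principle there. Two limit computations identify the endpoint of the resulting ray.
* For necessity, it uses a separate argument. This needs weakly geodesic rays again, a lemma converting almost-geodesic rays to geodesic ones, and a change of the ray's starting point.

**The new contribution is the proof in Section 3.** For fixed $a,b$, consider the set of destinations in $\overline V$ that can be reached geodesically from both $a$ and $b$ through a given vertex $z$. This set is clopen, and the tail condition says exactly that these sets cover $\overline V$. Their openness gives necessity and their closedness gives sufficiency. The required ray is then any cofinal chain in a countable directed set.

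The proof uses no weakly geodesic rays, subsequences, spheres or perimeter estimates, and it quotes no result about Busemann points. The conversion to geodesic rays [WW, Lemma 2.1] and the change of starting point come out as consequences.

Some ingredients are old. Choosing an earliest meeting point, running through an enumeration of the vertices, and using a late point of a ray as a meeting point all occur in [WW]. A related description of equivalent rays is in [W2, Proposition 2.1]. The link between compactness and finite sets of minimal upper bounds is familiar from Plotkin's "2/3 SFP" theorem in domain theory; see [AJ].

Section 4 is not needed for the theorem. It gives two strengthenings that I have not seen stated, and short proofs of two applications from [WW].

## 3. The proof

The triangle inequality gives
$$z\in I(x,y)\ \Longrightarrow\ I(x,z)\cup I(z,y)\subseteq I(x,y).\tag{1}$$

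For $h\in\overline V$ and $x,y\in V$, write
$$x\le_h y\quad\text{if}\quad h(x)-h(y)=d(x,y).$$
For $h=h_c$ this says that $y\in I(x,c)$. In general it can be read as "$y$ is on the way from $x$ to $h$".

Every $h\in\overline V$ satisfies $h(o)=0$ and $h(x)-h(y)\le d(x,y)$, since every $h_c$ does. Hence $\le_h$ is transitive: if $x\le_h y\le_h z$, then
$$h(x)-h(z)=d(x,y)+d(y,z)\ge d(x,z),$$
and equality must hold.

Call $h$ *directed* if every two vertices have a common upper bound for $\le_h$. Each $h_c$ is directed, since $c$ is an upper bound for all vertices.

**Lemma 1.** *Every $h\in\overline V$ is directed if and only if every $F(a,b)$ is finite.*

*Proof.* Fix $a,b$, and for $z\in V$ let
$$U_z=\{h\in\overline V: a\le_h z\text{ and }b\le_h z\}.$$
We show that these sets cover $\overline V$ if and only if $F(a,b)$ is finite. Each $U_z$ is clopen, because membership depends only on the integers $h(a),h(b),h(z)$. A vertex $c$ lies in $U_z$ exactly when $z\in I(a,c)\cap I(b,c)$.

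Suppose the sets cover $\overline V$. By compactness, those indexed by some finite set $Z$ already cover it. A vertex $c\in F(a,b)$ lies in $U_z$ only for $z=c$, so $F(a,b)\subseteq Z$.

For the converse, take any vertex $c$ and choose $z\in I(a,c)\cap I(b,c)$ nearest to $a$. Then $z\in F(a,b)$: any other point of $I(a,z)\cap I(b,z)$ would be nearer to $a$, and would lie in $I(a,c)\cap I(b,c)$ by (1). Thus
$$V\subseteq\bigcup_{z\in F(a,b)}U_z.\tag{2}$$
If $F(a,b)$ is finite, this union is closed, so it contains $\overline V$. ∎

**Lemma 2.** *A point $h\in\partial V$ is directed if and only if it is a Busemann point. In that case it is the limit of a geodesic ray starting at $o$.*

*Proof.* Suppose $h$ is directed. Enumerate $V$ as $v_0=o,v_1,v_2,\dots$. Put $z_0=o$, and let $z_n$ be a common upper bound of $z_{n-1}$ and $v_n$. By transitivity,
$$h(v_k)=d(v_k,z_n)+h(z_n)\qquad(k\le n).$$
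Subtracting the case $k=0$ gives $h(v_k)=h_{z_n}(v_k)$ for $k\le n$. So $z_n\to h$.

Put $t_n=-h(z_n)$. For $m\le n$ we have $z_m\le_h z_n$, that is, $d(z_m,z_n)=t_n-t_m$. The nondecreasing integers $t_n$ are unbounded, since otherwise $z_n$ would be eventually constant and $h$ would be a vertex. So $t_n\mapsto z_n$ is a geodesic ray from $o$ with limit $h$.

Conversely, let $\gamma$ be an almost-geodesic ray with limit $h$. Put $q=\gamma(0)$ and take $\varepsilon=1/2$. For $t\ge s\ge N$, the integers $d(q,\gamma(s))+d(\gamma(s),\gamma(t))$ and $d(q,\gamma(t))$ both differ from $t$ by less than $1/2$; the second is the case $s=t$. They are therefore equal, so $q\le_{\gamma(t)}\gamma(s)$. Letting $t\to\infty$ gives
$$h(q)-h(\gamma(s))=d(q,\gamma(s))\qquad(s\ge N).$$
For any vertex $x$ and all large $s$, convergence also gives
$$h(x)-h(q)=d(x,\gamma(s))-d(q,\gamma(s)).$$
Adding these equations shows that $x\le_h\gamma(s)$ for all large $s$. Hence any two vertices have a common upper bound. ∎

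Since every vertex is directed, Lemmas 1 and 2 together prove the theorem. ∎

If a ray defined on all of $\mathbb N$ is wanted, join consecutive $z_n$ by shortest paths. The limit is unchanged, because $h_{\gamma(t)}(x)=d(x,\gamma(t))-t$ is monotone along a geodesic ray from $o$.

## 4. Supplements

### 4.1. Local finiteness is not needed

Section 3 used only that $V$ is countable and that $d$ is an integer-valued metric. It therefore proves the following.

**Proposition 3.** *Let $(V,d)$ be a countable metric space with integer distances and a base point, and let $\overline V$ be the closure of $\{h_c\}$ in $\mathbb Z^V$. Every point of $\overline V\setminus V$ is a Busemann point if and only if every $F(a,b)$ is finite.*

When balls are infinite, $\overline V$ can differ from Rieffel's compactification, and "finite" cannot be replaced by "bounded". In the countably infinite complete graph every $F(a,b)$ is bounded, but the zero function is a boundary point that is not directed.

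### 4.2. One spanning tree reaches the whole boundary

Return to an infinite, connected, locally finite graph with vertices $v_0=o,v_1,\dots$. For $c\ne o$, let $p(c)$ be the neighbour $u$ of $c$ for which
$$(d(v_0,u),d(v_1,u),\dots)$$
is lexicographically least. Then $d(o,p(c))=d(o,c)-1$. So $p$ is the parent map of a spanning tree whose rays from $o$ are geodesic rays of the graph.

The next result gives a second proof of sufficiency, independent of Lemmas 1 and 2. Its rate of convergence is uniform over the boundary.

**Proposition 4.** *Suppose every $F(a,b)$ is finite. There are numbers $R_0,R_1,\dots$ with the following property. For every $h\in\partial V$, some ray $\gamma$ from $o$ in this tree satisfies*
$$h_{\gamma(t)}(v_i)=h(v_i)\qquad\text{whenever } i\le k\text{ and }t\ge R_k.$$

*Proof.* Define finite sets by $K_0=\{o\}$ and $K_k=\bigcup_{z\in K_{k-1}}F(z,v_k)$. They increase, since $z\in F(z,v_k)$. We claim that
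$$d(v_i,p(c))=d(v_i,c)-1\qquad(c\notin K_k,\ i\le k).\tag{3}$$

This holds for $k=0$. Let $k\ge1$ and $c\notin K_k$. Apply $p$ repeatedly to $c$ until first reaching a vertex $z\in K_{k-1}$. By induction each step decreases the distance to $v_i$ for $i<k$, so $z\in I(v_i,c)$ for these $i$.

Since $c\notin F(z,v_k)$, some neighbour $u$ of $c$ lies in $I(z,c)\cap I(v_k,c)$. By (1), $d(v_i,u)=d(v_i,c)-1$ for all $i\le k$. No neighbour of $c$ has a smaller value in any of these coordinates, so the lexicographic minimum $p(c)$ has the same values. This proves (3).

Let $R_k=\max_{z\in K_k}d(o,z)$. By (3), if $d(o,w)\ge R_k$ and $c$ is a descendant of $w$, then $h_c$ and $h_w$ agree on $v_0,\dots,v_k$.

Given $h\in\partial V$, choose distinct vertices $c_n\to h$. By König's lemma, the tree has a ray $\gamma$ from $o$ each of whose vertices has infinitely many $c_n$ among its descendants. For $t\ge R_k$, the function $h_{\gamma(t)}$ agrees on $v_0,\dots,v_k$ with infinitely many $h_{c_n}$, and hence with $h$. ∎

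### 4.3. Two applications from [WW]

Three distinct vertices form a *rigid triple* if each lies in the set $F$ of the other two.

**Corollary 5.** *In a connected, locally finite graph, every boundary point is a Busemann point if and only if each pair of distinct vertices lies in only finitely many rigid triples.*

*Proof.* Necessity is immediate from the theorem. For sufficiency, let $c\in F(a,b)$. Using (2) twice, choose
$$x\in F(b,c)\cap I(b,a)\cap I(c,a),\qquad y\in F(x,c)\cap I(x,b)\cap I(c,b).$$
By (1),
$$I(x,c)\subseteq I(a,c),\qquad I(y,c)\subseteq I(b,c),\qquad I(y,x)\subseteq I(b,x)\subseteq I(a,b).$$
Hence $c\in F(x,y)$ and $x\in F(y,c)$. Since $F(u,u)=\{u\}$, either $x=y=c$ or $\{x,y,c\}$ is a rigid triple. Both $x$ and $y$ lie in the finite set $I(a,b)$, so there are only finitely many possibilities for $c$. ∎

A locally finite Cayley graph has only finitely many orbits of pairs at each distance. For such graphs, Corollary 5 is therefore the criterion of [WW, Corollary 3.2 and Proposition 3.3].

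**Corollary 6** ([De]; [WW, Proposition 3.5]). *In the Cayley graph of an abelian group with a finite symmetric generating set $S$, every boundary point is a Busemann point.*

*Proof.* Fix $a,b$. For each $c$, choose shortest words for $c-a$ and $c-b$, and record their letter counts in a vector $w(c)\in\mathbb N^S\times\mathbb N^S$.

Dickson's lemma [Di] says that every infinite sequence in $\mathbb N^r$ has a term that is coordinatewise at most some later term. So if $F(a,b)$ were infinite, it would contain distinct $c',c$ with $w(c')\le w(c)$. By commutativity, we could reorder the two words for $c$ so that they begin with the corresponding words for $c'$. Then $c'\in I(a,c)\cap I(b,c)$, contradicting $c\in F(a,b)$. ∎
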